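\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ro}{\mathbf 0}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Entropy of Weighted Summation Operators\\ on Trees by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self--contained proof of the estimates of Lifshits and Linde for the
entropy numbers of weighted summation operators from $\ell_1(T)$ into $\ell_q(T)$, where $T$
is a tree. In place of theorems on the entropy of convex hulls we use division with remainder:
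a vector is rounded to a lattice, and each remainder is passed on to the parent node.
One integral estimate then covers both polynomial and exponential growth of the covering
numbers of $T$. For $q>2$ it improves the original upper bounds and shows that, outside a
critical case, the original lower bounds give the true order.
\end{abstract}

\section{Introduction}

This note is concerned with the main result of Lifshits and Linde \cite{LL1}, which deduces
the degree of compactness of a summation operator on a tree from covering properties of the
tree itself.

Let $T$ be a rooted tree with its natural order $\preceq$, let $1<q<\infty$ and
$1/q'=1-1/q$. Take weights $\al,\sigma:T\to(0,\infty)$ such that $\sigma$ is non--increasing and
$$
\kappa:=\sup_{s\in T}\ \sigma(s)\Big(\sum_{t\preceq s}\al(t)^q\Big)^{1/q}<\infty .
$$
The operator $V=V_{\al,\sigma}:\ell_1(T)\to\ell_q(T)$ given by
$$
(Vx)(t):=\al(t)\sum_{s\succeq t}\sigma(s)x(s),\qquad t\in T,
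$$
has norm $\kappa$. Its entropy number $e_n(V)$ is the infimum of all $\eps>0$ such that
$2^{n-1}$ open balls of radius $\eps$ cover the image of the unit ball. The weights also
define a metric $d$ on $T$, recalled in Section~\ref{s:nets}, with covering numbers $N(T,d,\eps)$.

Put $p:=\min\{2,q\}$, and let $a>0$, $b\ge0$. According to \cite[Theorem 4.4]{LL1},
\begin{equation}\label{old1}
N(T,d,\eps)\le c\,\eps^{-a}|\log\eps|^b
\quad\Longrightarrow\quad
e_n(V)\le C\,n^{-1/a-1/p'}(\log n)^{b/a}
\end{equation}
and
\begin{equation}\label{old2}
\log N(T,d,\eps)\le c\,\eps^{-a}
\quad\Longrightarrow\quad
e_n(V)\le C
\begin{cases}
n^{-1/p'}(\log n)^{1/p'-1/a}, & a<p',\\
n^{-1/a}, & a>p'.
\end{cases}
\end{equation}
Theorems 5.3 and 5.4 of that paper give the corresponding lower estimates, but with $q'$
instead of $p'$. This leaves a gap for $q>2$, which is posed there as an open problem.

The proof of (\ref{old1}) and (\ref{old2}) in \cite{LL1} replaces $\sigma$ by a dyadic weight,
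factors the operator through a localized one, and then applies three results of Steinwart
\cite{St} on convex hulls in spaces of type $p$; see also \cite{CKP}. These results carry
the main difficulty, and they are the reason why $p$ appears. The critical case $a=q'$ was
settled for $q\le2$ in \cite{LL2} by a considerably longer argument, which extends that of
Lifshits \cite{Lif} for a binary tree. Vasil'eva \cite{V1,V2} treated summation operators
on $\ell_r(T)$, $r>1$, under regularity assumptions on the tree and the weights.

Our aim is to prove all the estimates quoted from \cite{LL1} without using any outside result.
We write down a net for the image of the unit ball: it is the image of a finite piece of a
lattice. A recursion finds the approximating lattice point, a summation by parts bounds the
error, and a product of geometric series bounds the size of the net. No reduction of the
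weights and no decomposition of the operator is needed. Since the type of $\ell_q$ plays no role,
we obtain (\ref{old1}) and (\ref{old2}) \emph{with $q'$ in place of $p'$ for all $q\in(1,\infty)$}.
To our knowledge this is new for $q>2$.

Several ingredients have earlier sources. The metric, the order nets, their comparison with
ordinary nets and the test vectors for the lower bound are taken from \cite{LL1}. Passing a
rounding error on to the next position is the principle of sigma--delta quantization, see
e.g.~\cite{DD}. Our lattice steps grow like $n^{-1}$ times the logarithm of the index of a node.
The same scale occurs in the stopping rule, and in the count of essential trees, in \cite{Lif}
and \cite{LL2}. Euclidean covering estimates for flows on finite trees, which correspond to
$q=2$ and constant weights, appear in the statistical papers \cite{ChL} and \cite{W}; the latter
also works with coverings by ancestors. We have not compared our construction with that of
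\cite{W} in detail and claim no priority in that setting.

Sections~\ref{s:trees} and \ref{s:nets} contain the notation and the facts about nets that we need.
The upper estimates are proved in Section~\ref{s:upper} and the lower ones in
Section~\ref{s:lower}. Section~\ref{s:open} says what remains open.

Scalars are real and $n\ge2$. Assumptions on covering numbers refer to all sufficiently small
$\eps$. The positive constants $c,C$ may change from place to place. They depend only on
$q,a,b,\kappa$ and on the constants and the range of $\eps$ in the assumptions.

\section{Trees and Order Intervals}\label{s:trees}

The tree $T$ is finite or countable, and its root is $\ro$. We write $t\preceq s$ if $t$ lies
on the path from $\ro$ to $s$. The parent of $t\ne\ro$ is $t^-$, the number of strict ancestors
of $t$ is $|t|$, and the last common ancestor of $t$ and $s$ is $t\wedge s$.

An \emph{interval} is a set $[u,v]=\{t:u\preceq t\preceq v\}$ with $u\preceq v$. We also write
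$(u,v]=[u,v]\setminus\{u\}$. The \emph{size} of an interval is
$$
w([u,v]):=\sigma(v)\Big(\sum_{t\in[u,v]}\al(t)^q\Big)^{1/q}\in(0,\kappa].
$$
Extending an interval towards the root increases its size. If $I$ is cut into two intervals
$I_1$ and $I_2$, then $w(I)\le w(I_1)+w(I_2)$, because $\sigma$ is non--increasing.
Suprema over an empty family of intervals are zero.

\section{Metrics and Order Nets}\label{s:nets}

For $t\preceq s$ the distance introduced in \cite{LL1} is
$$
d(t,s):=\max_{t\prec v\preceq s}w((t,v])=\max\{w(I): I\subseteq(t,s]\ \text{is an interval}\},
$$
and for arbitrary nodes it is $d(t,s):=d(t\wedge s,t)+d(t\wedge s,s)$. Let
$N(\eps)=N(T,d,\eps)$ be the least number of open $\eps$--balls covering $T$. A set
$S\subseteq T$ is an \emph{order $\eps$--net} if every $t\in T$ has an ancestor $s\preceq t$ in
$S$ with $d(s,t)<\eps$. Let $\tilde N(\eps)$ be the least cardinality of such a set.

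\begin{prop}\label{p:nets}
\textup{(i)} A set $S$ is an order $\eps$--net if and only if it contains $\ro$ and meets every
interval of size at least $\eps$.

\noindent
\textup{(ii)} We have $\tilde N(2\eps)\le N(\eps)\le\tilde N(\eps)$.
\end{prop}

\begin{proof}
(i) An order $\eps$--net $S$ contains $\ro$. If $[u,v]$ misses $S$, take $s\in S$ with
$s\preceq v$ and $d(s,v)<\eps$. Then $[u,v]\subseteq(s,v]$, so $w([u,v])<\eps$. Conversely, given
$t$, let $s$ be the last node of $S$ in $[\ro,t]$. No interval in $(s,t]$ meets $S$, so
$d(s,t)<\eps$.

(ii) The second inequality is trivial. For the first, which is \cite[Proposition 3.3]{LL1},
replace each center $s$ of a covering by the first node $s^*$ of $[\ro,s]$ with $d(s^*,s)<\eps$.
If $d(t,s)<\eps$, then $s^*\preceq t\wedge s\preceq t$. Cutting intervals at $t\wedge s$ gives
$d(s^*,t)\le d(s^*,s)+d(t\wedge s,t)<2\eps$.
\end{proof}

By (ii), it makes no difference whether our assumptions are imposed on $N$ or on $\tilde N$.
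The upper assumptions are
\begin{align}
\tilde N(\eps)&\le c\,\eps^{-a}|\log\eps|^b, \label{P}\\
\log\tilde N(\eps)&\le c\,\eps^{-a}. \label{E}
\end{align}
It is convenient to restate them. Given an enumeration $t_1,t_2,\ldots$ of $T$, set
$$
\rho(y):=\sup\{w(I): I\ \text{is an interval containing no $t_k$ with}\ k\le y\},\qquad y>0 .
$$

\begin{prop}\label{p:enum}
Under $(\ref{P})$ or $(\ref{E})$, respectively, $T$ has an enumeration such that for all $y>0$
$$
\rho(y)\le C\,y^{-1/a}\big(\log(2+y)\big)^{b/a}
\qquad\text{or}\qquad
\rho(y)\le C\,\big(\log(2+y)\big)^{-1/a}.
$$
\end{prop}

\begin{proof}
List the nodes of smallest order $2^{-j}$--nets for $j=j_0,j_0+1,\ldots$, omitting repetitions;
here $j_0\ge1$ is so large that the assumption applies. Every node $t$ occurs, since $w(\{t\})>0$.
The nets up to index $j$ together have at most $K_j$ nodes, where $K_j=C\,2^{ja}j^b$ or
$K_j=\exp(C\,2^{ja})$, respectively. By Proposition~\ref{p:nets}, $\rho(y)\le2^{-j}$ for $y\ge K_j$.
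For large $y$ choose $j$ with $K_j\le y<K_{j+1}$. Then $2^{ja}\ge c\,y(\log y)^{-b}$ or
$2^{ja}\ge c\log y$, respectively, as required. For bounded $y$ use $\rho\le\kappa$.
\end{proof}

\section{Upper Entropy Estimates}\label{s:upper}

Fix steps $h(t)>0$, $t\in T$, to be specified later, and put
$$
\Lambda:=\big\{z \text{ finitely supported}:\ z(t)\in\{0,h(t),2h(t),\ldots\}\text{ for all }t,\
\norm{z}_1\le1\big\}.
$$
Set $\theta(t):=\sigma(t)/\sigma(t^-)\le1$ for $t\neq\ro$, and $\theta(\ro):=0$.

Let $x\ge0$ be finitely supported with $\norm{x}_1\le1$. We define its rounding $z$ and the
remainder $r$ as follows. Both vanish outside the finite set $\bigcup_{x(s)>0}[\ro,s]$. Within this
set we proceed from the leaves to the root, using division with remainder:
\begin{equation}\label{rec}
x(t)+\sum_{u:\,u^-=t}\theta(u)r(u)=z(t)+r(t),\qquad
z(t)\in h(t)\mathbb N_0,\quad 0\le r(t)<h(t).
\end{equation}
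Then (\ref{rec}) holds for all $t\in T$. Summing it over $T$ gives
\begin{equation}\label{mass}
\sum_t z(t)+\sum_t(1-\theta(t))\,r(t)=\norm{x}_1\le1 ,
\end{equation}
so $z\in\Lambda$. If we multiply (\ref{rec}) by $\sigma(t)$ and sum over all $t\succeq s$, the
remainders telescope, and we get $\sum_{t\succeq s}\sigma(t)(x(t)-z(t))=\sigma(s)r(s)$. Hence
\begin{equation}\label{err}
V(x-z)=\al\,\sigma\,r\qquad\text{and}\qquad 0\le r\le1 .
\end{equation}
The following lemma is the main step. As usual, $y_+=\max\{y,0\}$.

\begin{lem}\label{l:tail}
Let $\tau>0$ and $\eps\ge0$. If every interval on which $r>\tau$ has size at most $\eps$, then
$$
\sum_t\al(t)^q\sigma(t)^q\,(r(t)-\tau)_+\le(q+1)\,\eps^q .
$$
\end{lem}

\begin{proof}
Put $g:=(r-\tau)_+$. If $g(t)>0$, let $D(t):=w(I)^q$, where $I$ is the longest interval ending at
$t$ on which $g>0$. Otherwise let $D(t):=0$. Then $0\le D\le\eps^q$, and
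$$
\al(t)^q\sigma(t)^q=D(t)-\theta(t)^qD(t^-)\qquad\text{whenever } g(t)>0,
$$
the last term being absent for $t=\ro$. Summation by parts yields
\begin{equation}\label{parts}
\sum_t\al(t)^q\sigma(t)^qg(t)=\sum_tD(t)\Delta(t),\qquad
\Delta(t):=g(t)-\sum_{u^-=t}\theta(u)^qg(u).
\end{equation}
Let $\ell(t):=z(t)+\sum_{u^-=t}(1-\theta(u))r(u)\ge0$ be the mass lost at $t$. By (\ref{rec}) we have
$\sum_{u^-=t}r(u)\le r(t)+\ell(t)$, and therefore
$$
\sum_{u^-=t}g(u)\le\Big(\sum_{u^-=t}r(u)-\tau\Big)_+\le g(t)+\ell(t).
$$
Thus $\Delta+\ell\ge0$, and (\ref{parts}) is at most
$\sum_tD(t)(\Delta(t)+\ell(t))\le\eps^q\sum_t(\Delta(t)+\ell(t))$.
Finally, (\ref{mass}) shows that $\sum_t\ell(t)\le1$ and that
$$
\sum_t\Delta(t)=\sum_t(1-\theta(t)^q)\,g(t)\le q\sum_t(1-\theta(t))\,r(t)\le q .
$$
This proves the lemma.
\end{proof}

We now choose the steps.

\begin{prop}\label{p:int}
For $0<\beta<1$ there is an integer $L=L(\beta)$ such that, for every enumeration of $T$ and all $n$,
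$$
e_{Ln}(V)\le2\,(q^3-q)^{1/q}\;n^{-1/q'}J_n^{1/q},\qquad
J_n:=\int_0^n\rho\big(n(e^\lambda-1)^\beta\big)^q\,\lambda^{q-2}\dd\lambda .
$$
\end{prop}

\begin{proof}
Take
$$
h(t_k):=\frac1n\log\big(1+(k/n)^{1/\beta}\big).
$$
The size of $\Lambda$ is bounded by a product of geometric series:
$$
\#\Lambda\le\sum_{z\in\Lambda}e^{n(1-\norm{z}_1)}
\le e^n\prod_k\frac1{1-e^{-nh(t_k)}}
=e^n\prod_k\big(1+(n/k)^{1/\beta}\big)\le e^{(1+B)n},
$$
where $B:=\int_0^\infty\log(1+y^{-1/\beta})\dd y$ is finite because $\beta<1$.

Let $x,z,r$ be as above and $\tau>0$. An interval on which $r>\tau$ contains no node with
$h(t_k)\le\tau$, that is, no $t_k$ with $k\le n(e^{n\tau}-1)^\beta$. So Lemma~\ref{l:tail} applies with
$\eps=\rho(n(e^{n\tau}-1)^\beta)$. Since
$$
y^q=q(q-1)\int_0^1(y-\tau)_+\,\tau^{q-2}\dd\tau,\qquad 0\le y\le1,
$$
we conclude from (\ref{err}) that
$$
\norm{Vx-Vz}_q^q\le(q^3-q)\int_0^1\rho\big(n(e^{n\tau}-1)^\beta\big)^q\,\tau^{q-2}\dd\tau
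=(q^3-q)\,n^{1-q}J_n .
$$
For a finitely supported $x$ of arbitrary sign, round its positive and negative parts separately.
This doubles the error and gives a point of $V(\Lambda-\Lambda)$, a set with at most
$e^{2(1+B)n}\le2^{Ln-1}$ elements for suitable $L$. By density the same bound for the distance to this
set holds on the whole unit ball.
\end{proof}

It remains to evaluate $J_n$.

\begin{thm}\label{t:upper}
Let $1<q<\infty$, $a>0$ and $b\ge0$. Assumption $(\ref{P})$ implies
$$
e_n(V)\le C\,n^{-1/a-1/q'}(\log n)^{b/a},
$$
and assumption $(\ref{E})$ implies
$$
e_n(V)\le C
\begin{cases}
n^{-1/q'}(\log n)^{1/q'-1/a}, & a<q',\\
n^{-1/q'}(\log n)^{1/q}, & a=q',\\
n^{-1/a}, & a>q'.
\end{cases}
$$
\end{thm}

\begin{proof}
By monotonicity of the entropy numbers it suffices to prove these bounds for $e_{Ln}(V)$. We use the
enumeration from Proposition~\ref{p:enum} and write $y=(e^\lambda-1)^\beta$.

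Under (\ref{P}) choose $0<\beta<\min\{1,a/q'\}$. As $\log(2+ny)\le C\log n\,\log(2+y)$, we have
$$
J_n\le C\,n^{-q/a}(\log n)^{qb/a}\int_0^\infty y^{-q/a}\big(\log(2+y)\big)^{qb/a}\lambda^{q-2}\dd\lambda .
$$
The integrand decays exponentially at infinity. Near zero it is of order $\lambda^{q-2-\beta q/a}$, which
is integrable since $\beta<a/q'$. Proposition~\ref{p:int} gives the first claim.

Under (\ref{E}) choose $\beta=1/2$. The range $\lambda<1/n$ contributes at most $Cn^{1-q}$ to $J_n$,
because $\rho\le\kappa$. For $\lambda\ge1/n$ the inequality $e^\lambda-1\ge\lambda e^{\lambda/2}$ gives
$\log(ny)\ge(\lambda+\log n)/4$. Put $\gamma:=q(1/q'-1/a)$ and substitute $\lambda=v\log n$. Then
$$
J_n\le Cn^{1-q}+C(\log n)^\gamma\int_0^{n/\log n}(1+v)^{-q/a}\,v^{q-2}\dd v .
$$
This integrand is integrable at zero and of order $v^{\gamma-1}$ at infinity. Hence $J_n$ is at most
$C(\log n)^\gamma$, $C\log n$ or $Cn^\gamma$, according as $\gamma<0$, $\gamma=0$ or $\gamma>0$.
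Proposition~\ref{p:int} turns these into the three asserted bounds.
\end{proof}

\begin{remark}
Theorem~\ref{t:upper} contains (\ref{old1}) and (\ref{old2}). For $q\le2$ we have $p'=q'$. For $q>2$
we have $q'<2=p'$, so (\ref{old1}) follows, and so does (\ref{old2}) for $a>2$. If $q>2$ and $a<2$, our
bound is at most $Cn^{-\min\{1/q',1/a\}}(\log n)^{1/q}$. Since the minimum exceeds $1/2$, this is
smaller than the bound in (\ref{old2}) by a power of $n$.
\end{remark}

\section{Lower Entropy Estimates}\label{s:lower}

Here we follow the plan of \cite{LL1}: disjoint intervals give vectors with disjointly supported
images. We find the intervals by the classical greedy argument, going back to Gallai, for piercing a
family of intervals.

\begin{prop}\label{p:disj}
If $\tilde N(\eps)>m$ for an integer $m\ge1$, then there are $m$ pairwise disjoint intervals of size at
least $\eps$ that do not contain $\ro$.
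\end{prop}

\begin{proof}
Consider all intervals $[u,v]$ of size at least $\eps$ with $u\ne\ro$. If $|u|$ is unbounded on this
family, choose $m$ members, each starting beyond the levels used by the preceding ones. Otherwise choose a
member $[u_1,v_1]$ with $|u_1|$ maximal. Every member meeting it contains $u_1$. Discard all members
containing $u_1$ and repeat. The chosen intervals are disjoint. If the family were exhausted after $j<m$
steps, then $\{\ro,u_1,\ldots,u_j\}$ would be an order $\eps$--net by Proposition~\ref{p:nets}, contrary to
$\tilde N(\eps)>m$.
\end{proof}

At the next step \cite{LL1} quotes a theorem of Sch\"utt \cite{Sch}. The part that is needed follows from
the standard Gilbert--Varshamov count, in the spirit of \cite{Ku}, and we include it.

\begin{prop}\label{p:pack}
Let $1\le k\le n$ be integers. If $\tilde N(\eps)>k\,20^{n/k}$, then $e_n(V)\ge\frac14\,\eps\,k^{-1/q'}$.
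\end{prop}

\begin{proof}
Put $M:=\lceil4^{1+n/k}\rceil\le20^{n/k}$. Take $kM$ intervals from Proposition~\ref{p:disj} and label them
by pairs $(i,j)$ with $1\le i\le k$, $1\le j\le M$. If the interval with label $(i,j)$ is $(s,t]$, set
$$
y_{ij}:=\delta_t-\frac{\sigma(t)}{\sigma(s)}\,\delta_s,\qquad\text{so that}\qquad
\norm{y_{ij}}_1\le2,\quad Vy_{ij}=\sigma(t)\,\al\,\mathbf 1_{(s,t]} .
$$
Here $\delta_t$ is the unit vector at $t$. The $Vy_{ij}$ have disjoint supports and norms at least $\eps$.
To a word $\omega\in\{1,\ldots,M\}^k$ assign the point $x_\omega:=(2k)^{-1}\sum_iy_{i\omega_i}$ of the unit
ball. If two words differ in at least $k/2$ places, then
$$
\norm{Vx_\omega-Vx_{\omega'}}_q\ge(2k)^{-1}(k\eps^q)^{1/q}=\tfrac12\,\eps\,k^{-1/q'} .
$$
At most $2^kM^{k/2}$ words differ from a given one in fewer than $k/2$ places. So a maximal family of words
that pairwise differ in at least $k/2$ places has at least $(M/4)^{k/2}\ge2^n$ members. An open ball of radius
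$\frac14\eps k^{-1/q'}$ contains at most one of the corresponding points $Vx_\omega$.
\end{proof}

\begin{thm}\label{t:lower}
Let $1<q<\infty$, $a>0$ and $b\ge0$. If $\tilde N(\eps)\ge c\,\eps^{-a}|\log\eps|^b$, then
$$
e_n(V)\ge c\,n^{-1/a-1/q'}(\log n)^{b/a}.
$$
If $\log\tilde N(\eps)\ge c\,\eps^{-a}$, then
$$
e_n(V)\ge c\,\max\big\{n^{-1/a},\ n^{-1/q'}(\log n)^{1/q'-1/a}\big\}.
$$
\end{thm}

\begin{proof}
By monotonicity we may assume that $n$ is large. We apply Proposition~\ref{p:pack} three times, with a
sufficiently small constant $c_1>0$. For the first claim take $k=n$ and $\eps=c_1n^{-1/a}(\log n)^{b/a}$; then
$\tilde N(\eps)>20n$. For the second, take $k=1$ and $\eps=c_1n^{-1/a}$, so that $\tilde N(\eps)>20^n$. Then take
$k=\lceil n/\log n\rceil$ and $\eps=c_1(\log n)^{-1/a}$, so that $\tilde N(\eps)>n^4\ge k\,20^{n/k}$.
\end{proof}

Together, Theorems~\ref{t:upper} and \ref{t:lower} determine the order of the entropy numbers. We write
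$\approx$ for two--sided estimates up to constants.

\begin{cor}
Let $1<q<\infty$. If $N(T,d,\eps)\approx\eps^{-a}|\log\eps|^b$, then
$$
e_n(V)\approx n^{-1/a-1/q'}(\log n)^{b/a}.
$$
If $\log N(T,d,\eps)\approx\eps^{-a}$, then $e_n(V)\approx n^{-1/q'}(\log n)^{1/q'-1/a}$ for $a<q'$, and
$e_n(V)\approx n^{-1/a}$ for $a>q'$.
\end{cor}

\section{Concluding Remarks}\label{s:open}

(1) The second remark after Theorem 5.3 of \cite{LL1} asks whether, for $q>2$, the lower bound can be raised
from $n^{-1/a-1/q'}$ to $n^{-1/a-1/2}$. The corollary shows that it cannot: the gap closes from above.

\medskip
\noindent
(2) The critical case $a=p'$ is not part of (\ref{old2}). For $q\le2$, Theorem~\ref{t:upper} loses a factor
$(\log n)^{1/q}$ there, compared with $\log n$ in \cite{LL1}. It is proved in \cite{LL2} that no logarithm is
needed in this range, and our argument does not recover that result. For $q>2$ the value $a=2$ is no longer
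exceptional. We do not know whether the logarithm can be removed when $q>2$ and $a=q'$.

\end{document}
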